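\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.3cm]{geometry}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\eps}{\varepsilon}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\bf Locally bipartite graphs at and below the chromatic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Erd\H{o}s and Simonovits asked which minimum degree forces the graphs in a given family to be $k$-colourable. For triangle-free graphs, Brandt and Thomass\'e showed that the answer stops changing at $k=4$. For locally bipartite graphs, in which every neighbourhood is bipartite, the answers are known to tend to half the number of vertices, but it has been open whether they ever reach it.

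We show that they do: there is an absolute constant $C$ such that every $n$-vertex locally bipartite graph with minimum degree at least $n/2$ is $C$-colourable. We also determine how the chromatic number grows below this threshold. Its largest value is $2/\alpha+O(1)$ at minimum degree $n/2-n^{1-\alpha}$, and $\Theta(\log n/\log(1/\eps))$ at minimum degree $(1/2-\eps)n$. The upper bounds all come from one decomposition: such a graph splits into a part of bounded chromatic number and two parts of fractional chromatic number $2+O(\eps)$.
\end{abstract}

\section{Introduction}

Hajnal (see~\cite{ES}) constructed $n$-vertex triangle-free graphs with minimum degree $(1/3-o(1))n$ and arbitrarily large chromatic number. One might expect the chromatic number to grow gradually as the minimum degree decreases to $n/3$. In fact it does not grow at all.

\begin{theorem}[Brandt--Thomass\'e,~\cite{BT}]\label{thm:BT}
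Every $n$-vertex triangle-free graph with minimum degree greater than $n/3$ is $4$-colourable.
\end{theorem}

This completed the triangle-free case of a problem of Erd\H{o}s and Simonovits~\cite{ES}. For a family of graphs $\cF$, let
\[
\delta_\chi(\cF,k)=\inf\{d : \text{every } G\in\cF \text{ with } \delta(G)\ge d|G| \text{ is $k$-colourable}\}.
\]
These numbers form the \emph{chromatic profile} of $\cF$, and their limit as $k\to\infty$ is its \emph{chromatic threshold}. We call the profile \emph{finite} if it reaches the threshold at some $k$. Theorem~\ref{thm:BT} shows that triangle-free graphs have a finite profile.

A graph is \emph{locally bipartite} if each neighbourhood induces a bipartite graph, or equivalently if it contains no odd wheel. We write $\cF_{1,2}$ for this family. \L uczak and Thomass\'e~\cite{LT} showed that its chromatic threshold is at least $1/2$ and conjectured equality, which was proved by Allen, B\"ottcher, Griffiths, Kohayakawa and Morris~\cite{ABGKM}. Their bound on the chromatic number at minimum degree $dn$ depends on $d>1/2$.

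Illingworth~\cite{Ill1} began the study of the profile itself, proving that $\delta_\chi(\cF_{1,2},3)=4/7$ and $\delta_\chi(\cF_{1,2},4)\le 6/11$. He obtained further structure down to $8/15$ in~\cite{Ill2}. These results have been applied to the minimum degree stability of $H$-free graphs~\cite{Ill3} and to the chromatic profile of odd wheels~\cite{HHMLZ}. He also asked whether four colours suffice all the way down to $1/2$. To our knowledge, it was not known that any fixed number of colours suffices.

Our main result shows that a fixed number does suffice, even at minimum degree exactly $n/2$, and describes what happens below that point.

\begin{theorem}[locally bipartite graphs]\label{thm:main}
There is an absolute constant $C$ such that the following hold for every locally bipartite graph $G$ on $n$ vertices.
\begin{itemize}
\item If $\delta(G)\ge n/2$, then $\chi(G)\le C$.
\item If $0<\alpha<1$, $n$ is large in terms of $\alpha$, and $\delta(G)\ge n/2-n^{1-\alpha}$, then $\chi(G)\le 2/\alpha+C$.
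\item If $1/n\le\eps\le 1/4$ and $\delta(G)\ge(1/2-\eps)n$, then $\chi(G)\le C\log n/\log(1/\eps)$.
\end{itemize}
Furthermore, the second bound is tight up to the additive constant and the third is tight up to the constant factor.
\end{theorem}

In particular, the chromatic profile of locally bipartite graphs is finite:
\[
\delta_\chi(\cF_{1,2},k)=1/2\qquad\text{for all } k\ge C.
\]
Table~\ref{tab} shows the resulting picture.

\begin{table}[ht]
\centering
\begin{tabular}{r|ccccc}
\toprule
$\delta(G)$ & $>4n/7$ & $>6n/11$ & $\ge n/2$ & $\ge n/2-n^{1-\alpha}$ & $\ge(1/2-\eps)n$\\
\midrule
$\chi(G)\le$ & $3$ & $4$ & $C$ & $2/\alpha+C$ & $C\log n/\log(1/\eps)$\\
\bottomrule
\end{tabular}
\caption{Locally bipartite graphs. The first two columns are from~\cite{Ill1}.}\label{tab}
\end{table}

All three bounds follow from one structural statement, in which $\chi_f$ is the fractional chromatic number.

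\begin{theorem}[decomposition]\label{thm:decomp}
There is an absolute constant $C_0$ with the following property. Let $0\le\eps\le1/4$ and let $G$ be a locally bipartite graph with $\delta(G)\ge(1/2-\eps)|G|$. Then $V(G)$ can be partitioned into sets $V_0,V_1,V_2$, some possibly empty, such that
\[
\chi(G[V_0])\le C_0\qquad\text{and}\qquad \chi_f(G[V_i])\le 2+C_0\eps\quad(i=1,2).
\]
\end{theorem}

Both $V_1$ and $V_2$ are needed. With only one of them, our proof would replace $2/\alpha$ by $1/\alpha$ in Theorem~\ref{thm:main}, contradicting its tightness.

\subsection{The graphs}\label{sec:graphs}

Our examples are built from Schrijver graphs. For integers $r\ge k\ge2$, the vertices of $S(k,r)$ are the $r$-subsets of $\mathbb{Z}_{2r+k-2}$ containing no two consecutive elements, and two of them are adjacent if they are disjoint. We need three facts.
\begin{itemize}
\item $S(k,r)$ has chromatic number $k$. This is Schrijver's theorem~\cite{Sch}.
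\item $S(k,r)$ is triangle-free, as $3r>2r+k-2$.
\item $S(k,r)$ has $\frac{2r+k-2}{r+k-2}\binom{r+k-2}{k-2}\le2\binom{r+k-2}{k-2}$ vertices.
\end{itemize}
Illingworth~\cite{Ill2} attached one Schrijver graph to one class of a complete bipartite graph to reprove that the chromatic threshold is at least $1/2$. In \S\ref{sec:tight} we attach Schrijver graphs to both classes and force them to use disjoint sets of colours. This is the source of the factor $2$ in $2/\alpha$.

\subsection{Comparison with triangle-free graphs and open questions}

For triangle-free graphs, an absolute bound above $n/3$ can be deduced from the absence of a small configuration. Maximal such graphs contain no induced cube, so they have bounded VC-dimension and hence bounded chromatic number~\cite{LT}.

The first part of Theorem~\ref{thm:main} is different, in that it fails if only finitely many odd wheels are forbidden. Given $g\ge3$, take a connected graph $H$ with girth greater than $g$ and chromatic number as large as we please~\cite{Erdos}. Join it completely to an independent set of $|H|-1$ vertices. The resulting graph has $2|H|-1$ vertices and minimum degree at least $|H|$, and no neighbourhood contains an odd cycle of length at most $g$. So any proof must use wheels of unbounded length.

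Below the threshold, the closest result is due to Bourneuf, Charbit and Thomass\'e~\cite{BCT}: triangle-free graphs with minimum degree $n/3-n^{1-\alpha}$ have chromatic number bounded in terms of $\alpha$. We follow them in finishing with a theorem on graphs of large odd girth. Subgraphs of fractional chromatic number $2+o(1)$ also appear in the stability theorem of Kim, Liu, Shangguan, Wang, Wu and Xue~\cite{KLSWWX} for clique-free graphs near the chromatic threshold.

Unlike Theorem~\ref{thm:BT}, our theorem does not identify where the profile ends. The constant given by our proof is enormous (we obtain $C<10^{10^{12}}$), and we expect the truth to be very small. We leave open the best constant and the values of the intermediate thresholds.

\subsection{Notation}

Let $G$ be a graph with vertex set $V$ and let $n=|V|$. For $X\subseteq V$ we write $\mu(X)=|X|/n$, and $\one_X$ is the indicator function of $X$. The neighbourhood of $v$ is $\Gamma(v)$. For an edge $e=xy$, put
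\[
\Gamma(e)=\Gamma(x)\cap\Gamma(y),\qquad R(e)=V\setminus(\Gamma(x)\cup\Gamma(y)).
\]
Locally bipartite graphs are $K_4$-free, so in them $\Gamma(e)$ is independent. If $\delta(G)\ge(1/2-\eps)n$, then inclusion--exclusion gives
\begin{equation}\label{eq:R}
\mu(R(e))\le\mu(\Gamma(e))+2\eps.
\end{equation}
For real functions $f,g$ on a finite set, $\ip fg$ is the average of $fg$ over that set, and $\|f\|^2=\ip ff$. We use that $\chi_f(H)\le q$ if and only if some random independent set of $H$ contains each vertex with probability at least $1/q$. A cycle of odd length $\ell$ has fractional chromatic number $2+2/(\ell-1)$. Logarithms are natural.

\section{The upper bounds}

The upper bounds in Theorem~\ref{thm:main} follow from Theorem~\ref{thm:decomp} and the next result.

\begin{theorem}[Kierstead--Szemer\'edi--Trotter,~\cite{KST}]\label{thm:KST}
For each integer $k\ge2$ there is a constant $c_k$ such that every $n$-vertex graph with no odd cycle of length less than $c_kn^{1/k}$ is $(k+1)$-colourable.
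\end{theorem}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
For the first bound, apply Theorem~\ref{thm:decomp} with $\eps=0$. Then $G[V_1]$ and $G[V_2]$ contain no odd cycle, so $\chi(G)\le C_0+4$.

For the second, take $\eps=n^{-\alpha}$. Every odd cycle in $G[V_1]$ or $G[V_2]$ has length greater than $2n^\alpha/C_0$. Let $k=\lfloor1/\alpha\rfloor+1$, so that $1/k<\alpha$. For large $n$, Theorem~\ref{thm:KST} shows that both graphs are $(k+1)$-colourable. Hence $\chi(G)\le2/\alpha+C_0+4$.

For the third, first suppose that $\eps\le C_0^{-2}$, and let $i\in\{1,2\}$. Some random independent set of $G[V_i]$ contains each vertex with probability at least $1/(2+C_0\eps)$. It therefore misses both ends of a given edge with probability at most $C_0\eps/2\le\sqrt\eps$. Take $t=\lceil4\log n/\log(1/\eps)\rceil$ independent samples. A given edge is missed by all of them with probability at most $n^{-2}$, so there are $t$ independent sets whose union meets every edge of $G[V_i]$. The remaining vertices of $V_i$ are independent, so $\chi(G)\le C_0+2(t+1)$. This suffices since $\log n/\log(1/\eps)\ge1$.

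If instead $\eps>C_0^{-2}$, then $\log(1/\eps)$ is bounded. A random neighbourhood contains any given vertex with probability at least $1/4$, so some $\lceil4\log n\rceil$ neighbourhoods cover $V$. Each is bipartite, so $\chi(G)=O(\log n)$.
\end{proof}

We now turn to Theorem~\ref{thm:decomp}. The $n$ neighbourhoods of $G$ split into $2n$ independent sets which cover each vertex at least $n/4$ times, so $\chi_f(G)\le8$. If $\eps>10^{-5}$ we may therefore take $V_1=V$. For the rest of this section we fix
\[
\eta=10^{-3},\qquad 0\le\eps\le10^{-5},
\]
and an $n$-vertex locally bipartite graph $G$ with $\delta(G)\ge(1/2-\eps)n$.

For each vertex $v$, fix a partition of $\Gamma(v)$ into independent sets $A_v$ and $B_v$ with $|A_v|\ge|B_v|$. We call these the \emph{sides} of $v$. Put
\[
\sigma_v=\one_{A_v}-\one_{B_v},\qquad M_x=\{v\in V: x\in B_v\}.
\]
If $v$ is adjacent to both ends of an edge, then those ends lie in different sides of $v$. The sets $B_v$ will provide our fractional colourings. The following definition picks out the edges that they handle almost perfectly.

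\begin{definition}[tight and large]
An edge $xy$ is \emph{tight on} a set $I\subseteq V$ if
\[
\mu\bigl(I\setminus(M_x\cup M_y)\bigr)\le40\eps.
\]
A set $I\subseteq V$ is \emph{large} if it is independent and $\mu(I)\ge1/2-\eta$.
\end{definition}

We will show that a subgraph without tight edges has bounded chromatic number. There are two cases, according to whether its vertices are almost completely joined to a large set.

\begin{proposition}\label{prop:far}
Let $Y\subseteq V$ be such that $\mu(J\setminus\Gamma(y))>\eta/2$ for every $y\in Y$ and every large set $J$. If no edge of $G[Y]$ is tight on $V$, then $\chi(G[Y])\le(2m+1)^m$, where $m=40/\eta^3$.
\end{proposition}

\begin{proposition}\label{prop:near}
Let $I$ be a large set and let $L\subseteq V$ be such that $\mu(I\setminus\Gamma(x))\le2\eta$ for every $x\in L$. If no edge of $G[L]$ is tight on $I$, then $\chi(G[L])\le19200$.
\end{proposition}

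\begin{proof}[Proof of Theorem~\ref{thm:decomp}]
If there is a large set, let $\cI$ be a maximal collection of pairwise disjoint large sets. Otherwise let $\cI=\{V\}$. In both cases $\cI$ has one or two members. For $I\in\cI$ let
\[
V_I=\{x\in V:\mu(M_x\cap I)\ge\mu(I)/2-20\eps\}.
\]
For a uniformly random $v\in I$, the independent set $B_v$ contains each vertex of $V_I$ with probability at least $1/2-20\eps/\mu(I)$. Hence $\chi_f(G[V_I])\le2+200\eps$. We take the sets $V_I$ as $V_1$ and $V_2$, removing any overlap, and let $V_0$ be the set of remaining vertices.

An edge that is tight on $I\in\cI$ has an end in $V_I$. So no edge of $G[V_0]$ is tight on a member of $\cI$, and hence none is tight on $V$. For each large $I\in\cI$ let
\[
L_I=\{x\in V_0:\mu(I\setminus\Gamma(x))\le2\eta\},
\]
and let $Y$ be the set of vertices of $V_0$ lying in no $L_I$. Proposition~\ref{prop:near} bounds each $\chi(G[L_I])$. It remains to check that Proposition~\ref{prop:far} applies to $Y$.

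Let $J$ be large. By maximality, $J$ meets some $I\in\cI$. A vertex of $I\cap J$ has no neighbour in $I\cup J$, so $\mu(I\cup J)\le1/2+\eps$ and $\mu(I\setminus J)\le\eta+\eps$. Thus every $y\in Y$ satisfies
\[
\mu(J\setminus\Gamma(y))\ge\mu(I\setminus\Gamma(y))-\mu(I\setminus J)>\eta-\eps>\eta/2.\qedhere
\]
\end{proof}

Both propositions are proved in the same way. Large chromatic number gives many almost orthogonal functions, and we reach a contradiction by counting the edges between a weighted set of vertices and the whole graph. This counting is the basic method of~\cite{Ill1}. Orthogonality enters through a standard form of Bessel's inequality.

\begin{lemma}\label{lem:bessel}
Suppose $\|g_i\|\le1$ and $|\ip{g_i}{g_j}|\le\theta$ for all distinct $i,j\in\{1,\dots,t\}$. Then for every $f$,
\[
\sum_{i=1}^t\ip f{g_i}^2\le\bigl(1+(t-1)\theta\bigr)\|f\|^2.
\]
\end{lemma}

\begin{proof}
The squared norm of the map $f\mapsto(\ip f{g_i})_{i}$ is the largest eigenvalue of the Gram matrix of the $g_i$. This is at most the largest sum of absolute values in a row.
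\end{proof}

\subsection{Vertices far from every large set}

In this subsection we prove Proposition~\ref{prop:far}. Inner products are taken over $V$. Let $b=8/\eta^2$, so that $m=5b/\eta$, and suppose for a contradiction that $\chi(G[Y])>(2m+1)^m$.

For an edge $e=xy$, with its ends in either order, let $\psi_e=\one_{\Gamma(x)}-\one_{\Gamma(y)}$. Note that $\|\psi_e\|\le1$. We choose edges $e_1,\dots,e_m$ of $G[Y]$ one at a time, by a simple form of the clustering of neighbourhoods used in~\cite{BCT}. Given $e_1,\dots,e_j$ with $j<m$, label each $x\in Y$ by
\[
\bigl(\lfloor m\ip{\one_{\Gamma(x)}}{\psi_{e_i}}\rfloor\bigr)_{i\le j}.
\]
There are at most $(2m+1)^j$ labels, so some edge $e_{j+1}$ has the same label at both ends. Then $|\ip{\psi_{e_{j+1}}}{\psi_{e_i}}|\le1/m$ for all $i\le j$. By Lemma~\ref{lem:bessel},
\begin{equation}\label{eq:bessel}
\sum_{j=1}^m\ip f{\psi_{e_j}}^2\le2\|f\|^2\qquad\text{for every } f\colon V\to\mathbb{R}.
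\end{equation}
Should an edge occur more than once in this list, we count it with multiplicity.

\begin{claim}\label{cl:few}
Each vertex $v$ lies in at most $b$ of the sets $\Gamma(e_j)$.
\end{claim}

\begin{proof}
Let $e=xy$ be an edge of $G[Y]$. The independent set $\Gamma(e)$ lies inside $\Gamma(x)$, so it is not large. By \eqref{eq:R}, $\mu(R(e))\le1/2-\eta+2\eps$.

Now let $v\in\Gamma(e)$. The vertices $x$ and $y$ lie in different sides of $v$. The side containing $y$ includes $\Gamma(x)\cap\Gamma(v)$, and the side containing $x$ includes $\Gamma(y)\cap\Gamma(v)$. Therefore
\[
|\ip{\sigma_v}{\psi_e}|=\mu(\Gamma(x)\cap\Gamma(v))+\mu(\Gamma(y)\cap\Gamma(v))\ge\mu(\Gamma(v))-\mu(R(e))\ge\eta-3\eps\ge\eta/2.
\]
Applying \eqref{eq:bessel} with $f=\sigma_v$ gives the claim.
\end{proof}

Claim~\ref{cl:few} gives $\sum_j\mu(\Gamma(e_j))\le b$, so at most $4b/\eta$ of our edges have $\mu(\Gamma(e_j))>\eta/4$. Choose a family $F$ of $4b$ of the others. By \eqref{eq:R},
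\begin{equation}\label{eq:smallR}
\mu(R(e))\le\eta/3\qquad\text{for all } e\in F.
\end{equation}
Call a vertex $v$ \emph{bad} if $A_v$ contains an end of an edge of $F$.

\begin{claim}\label{cl:bad}
A bad vertex is adjacent to an end of at most $b$ edges of $F$.
\end{claim}

\begin{proof}
Let $v$ be bad, say $x\in A_v$ where $e=xy\in F$. Since $x$ has no neighbour in $A_v$, we have $A_v\setminus\Gamma(y)\subseteq R(e)$. As $y\in Y$, inequality \eqref{eq:smallR} shows that $A_v$ is not large. Hence
\[
\mu(A_v)\ge\mu(B_v)\ge\eta-\eps.
\]
Let $e'=x'y'$ be any edge of $F$ with $x'\in\Gamma(v)$, and let $S$ be the side of $v$ containing $x'$. Then $x'$ has no neighbour in $S$, so
\[
|\ip{\one_S}{\psi_{e'}}|=\mu(S\cap\Gamma(y'))\ge\mu(S)-\mu(R(e'))\ge\eta/2.
\]
Apply \eqref{eq:bessel} to $\one_{A_v}$ and to $\one_{B_v}$. The number of such edges $e'$ is at most
\[
\frac{2\bigl(\mu(A_v)+\mu(B_v)\bigr)}{(\eta/2)^2}\le b.\qedhere
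\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:far}]
Let $t(v)=\sum_{e\in F}|e\cap\Gamma(v)|$, and let $\beta$ be the proportion of vertices that are bad. If $v$ is bad, then $t(v)\le2b$ by Claim~\ref{cl:bad}. If $v$ is not bad, then each edge of $F$ has at most one end in $\Gamma(v)$, and any such end lies in $B_v$. In that case $t(v)\le4b$. The minimum degree condition gives
\[
8b(1/2-\eps)\le\frac1n\sum_{v\in V}t(v)\le2b\beta+4b(1-\beta),
\]
and so $\beta\le4\eps$. Consequently
\[
\sum_{xy\in F}\mu(M_x\cup M_y)\ge\frac1n\sum_{v\text{ not bad}}t(v)\ge8b(1/2-\eps)-2b\beta\ge4b(1-4\eps).
\]
Some edge $xy\in F$ therefore has $\mu(M_x\cup M_y)\ge1-4\eps$. This edge is tight on $V$, a contradiction.
\end{proof}

\subsection{Vertices almost complete to a large set}

In this subsection we prove Proposition~\ref{prop:near}. It is here that long wheels matter. We record each vertex by the signs that it receives from the vertices of $I$. Every non-bipartite component of $G[L]$ contains a path along which these signs change substantially. We show that the neighbours of such a path use up a fixed share of the graph, so that only boundedly many of the paths can be far apart.

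Inner products are now taken over $I$. For each $v\in V$ define $f_v\colon I\to\{-1,0,1\}$ and $z(v)\in[0,1]$ by
\[
f_v(w)=\sigma_w(v),\qquad z(v)=\frac{|I\setminus\Gamma(v)|}{|I|}.
\]
Thus $\|f_v\|^2=1-z(v)$. For an edge $e=xy$ put $z(e)=z(x)+z(y)$. If $w\in I\cap\Gamma(e)$, then $f_x(w)=-f_y(w)$. At every other $w\in I$ we have $|f_x(w)+f_y(w)|\le1$. Hence
\begin{equation}\label{eq:anti}
|\ip{f_x}{f_c}+\ip{f_y}{f_c}|\le z(e)\qquad\text{for every edge $e=xy$ of $G$ and every } c\in V.
\end{equation}
Every $x\in L$ has $z(x)\le2\eta/\mu(I)\le0.005$. Also $\Gamma(e)\subseteq M_x\cup M_y$, and no edge of $G[L]$ is tight on $I$. So
\begin{equation}\label{eq:z}
40\eps<z(e)\le0.01\qquad\text{for every edge $e$ of } G[L].
\end{equation}

Let $L'$ be the union of the non-bipartite components of $G[L]$. We may assume that it is non-empty. Choose a maximal collection $c_1,\dots,c_p\in L'$ with $|\ip{f_{c_i}}{f_{c_j}}|\le0.1$ for all $i\ne j$. For each $j$, the two sets
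\begin{equation}\label{eq:caps}
\{x\in L:\ip{f_x}{f_{c_j}}>0.1\}\qquad\text{and}\qquad\{x\in L:\ip{f_x}{f_{c_j}}<-0.1\}
\end{equation}
are independent, by \eqref{eq:anti} and \eqref{eq:z}. By maximality these $2p$ sets cover $L'$, so $\chi(G[L])\le2p$. It remains to show that $p\le9600$.

For $v\in V$ let $u_j(v)=|\ip{f_v}{f_{c_j}}|$. By \eqref{eq:anti},
\begin{equation}\label{eq:lip}
|u_j(x)-u_j(y)|\le z(x)+z(y)\qquad\text{for every edge $xy$ of } G.
\end{equation}
We have $u_j(c_j)\ge0.995$. The component of $c_j$ is not bipartite, so it is not covered by the two sets in \eqref{eq:caps}. Hence there is a path $P_j$ in $G[L]$, starting at $c_j$, whose last vertex is its only vertex with $u_j\le0.95$. By \eqref{eq:z} and \eqref{eq:lip}, all vertices of $P_j$ have $u_j\ge0.94$.

We will count neighbours of these paths in the set
\[
N=\{v\in V:z(v)\le1/2\},
\]
which is disjoint from $I$. Let $\gamma=\frac1n\sum_{v\in N}z(v)$.

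\begin{claim}\label{cl:four}
Each $v\in N$ has neighbours on at most four of the paths $P_j$.
\end{claim}

\begin{proof}
Let $s=\|f_v\|^2=1-z(v)\ge1/2$. If $v$ has a neighbour on $P_j$, then \eqref{eq:lip} gives
\[
u_j(v)\ge0.94-0.005-z(v)\ge s-0.1\ge0.8s.
\]
If this held for five values of $j$, then Lemma~\ref{lem:bessel} would give $5(0.8s)^2\le1.4s$. This is false for $s\ge1/2$.
\end{proof}

\begin{claim}\label{cl:mass}
Every edge $e=xy$ of $G[L]$ satisfies
\[
\mu\bigl(N\cap(\Gamma(x)\cup\Gamma(y))\bigr)\ge2\gamma+z(e)/4.
\]
\end{claim}

\begin{proof}
Each vertex of $I$ has at most $(1/2+\eps)n$ non-neighbours, counting itself. Averaging over $I$ gives
\begin{equation}\label{eq:load}
\frac1n\sum_{v\in V}z(v)\le1/2+\eps.
\end{equation}
Let $t(v)=|e\cap\Gamma(v)|$. The average of $t$ over $V$ is at least $1-2\eps$, so
\begin{equation}\label{eq:count}
\frac1n\sum_{v\in V}\bigl(t(v)-2z(v)\bigr)\ge-4\eps.
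\end{equation}
If $t(v)=2$, then $v$ has no neighbour in $\Gamma(e)$, and so $1-z(v)\le z(e)$. We split the left side of \eqref{eq:count} into three parts.
\begin{itemize}
\item The vertices of $I$ have $z(v)=1$. Together they contribute exactly $-\mu(I)z(e)$.
\item Let $W=V\setminus(I\cup N)$. By \eqref{eq:load}, $\mu(I)+\mu(W)/2\le1/2+\eps$, so $\mu(W)\le4\eta$. For $v\in W$, the quantity $t(v)-2z(v)$ is negative if $t(v)\le1$ and is at most $2z(e)$ if $t(v)=2$. So $W$ contributes at most $8\eta z(e)$.
\item The vertices of $N$ have $1-z(v)>z(e)$ and hence $t(v)\le1$. They contribute exactly $\mu\bigl(N\cap(\Gamma(x)\cup\Gamma(y))\bigr)-2\gamma$.
\end{itemize}
By \eqref{eq:z} we have $4\eps\le z(e)/10$. Therefore
\[
\mu\bigl(N\cap(\Gamma(x)\cup\Gamma(y))\bigr)-2\gamma\ge\bigl(\mu(I)-8\eta-1/10\bigr)z(e)\ge z(e)/4.\qedhere
\]
\end{proof}

A vertex of $N$ may have many neighbours on one path, so we cannot simply add up Claim~\ref{cl:mass} over all of its edges. Instead we select edges whose spacing is governed by $\gamma$. If $\gamma=0$, then $z(v)=0$ for all $v\in N$, and we read $z(v)/\gamma$ as $0$.

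\begin{claim}\label{cl:sample}
Each path $P_j$ has a set of edges $F_j$ such that
\begin{itemize}
\item $\sum_{e\in F_j}(2\gamma+4z(e))\ge1/50$, and
\item each $v\in N$ is adjacent to an end of at most $2+z(v)/\gamma$ edges of $F_j$.
\end{itemize}
\end{claim}

\begin{proof}
For an edge $e=xy$ of $P_j$, with $x$ preceding $y$, let $J(e)$ be the closed interval of length $2\gamma+4z(e)$ centred at $u_j(x)$. By \eqref{eq:lip} it contains $u_j(y)$. These intervals therefore cover $[0.95,0.995]$, which has length greater than $1/25$.

Take a minimal subcover and order it from left to right. By minimality, non-consecutive members are disjoint. So either the odd-numbered or the even-numbered members form a pairwise disjoint family of total length at least $1/50$. Let $F_j$ be the corresponding set of edges.

Suppose $v\in N$ is adjacent to an end of $e=xy\in F_j$. Using \eqref{eq:lip} once or twice gives $|u_j(v)-u_j(x)|\le z(v)+2z(e)$. Thus $J(e)$ meets the interval
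\[
K=[u_j(v)-z(v),\,u_j(v)+z(v)].
\]
If $q$ pairwise disjoint intervals meet $K$, then at least $q-2$ of them lie inside $K$. Ours have length at least $2\gamma$, so $q\le2+z(v)/\gamma$ when $\gamma>0$. When $\gamma=0$, the interval $K$ is a single point and $q\le1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:near}]
Consider
\[
\Sigma=\sum_{j=1}^p\ \sum_{xy\in F_j}\mu\bigl(N\cap(\Gamma(x)\cup\Gamma(y))\bigr).
\]
By Claim~\ref{cl:mass} and the first part of Claim~\ref{cl:sample},
\[
\Sigma\ge\frac1{16}\sum_{j=1}^p\sum_{e\in F_j}\bigl(2\gamma+4z(e)\bigr)\ge\frac p{800}.
\]
By Claim~\ref{cl:four}, the second part of Claim~\ref{cl:sample} and the definition of $\gamma$,
\[
\Sigma\le\frac4n\sum_{v\in N}\Bigl(2+\frac{z(v)}\gamma\Bigr)\le12.
\]
Hence $p\le9600$ and $\chi(G[L])\le19200$.
\end{proof}

\section{Tightness results}\label{sec:tight}

In this section we prove the final sentence of Theorem~\ref{thm:main}, in the following form.

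\begin{theorem}\label{thm:tight}
There are $n$-vertex locally bipartite graphs $G$ with the following properties.
\begin{itemize}
\item For $0<\alpha<1$ and $n$ large in terms of $\alpha$: $\delta(G)\ge n/2-n^{1-\alpha}$ and $\chi(G)\ge2/\alpha$.
\item For $1/n\le\eps\le1/4$: $\delta(G)\ge(1/2-\eps)n$ and $\chi(G)\ge\frac19\log n/\log(1/\eps)$.
\end{itemize}
\end{theorem}

Let $S$ be a graph. Call a non-empty graph $F$ an \emph{$S$-pair} if $V(F)$ has a partition into sets $P$ and $Q$ such that
\begin{itemize}
\item $F[P]$ and $F[Q]$ are disjoint unions of copies of $S$ (we allow $Q$ to be empty), and
\item the neighbours of each vertex in the opposite part form an independent set.
\end{itemize}
Our first lemma is a two-sided version of the construction in~\cite{Ill2}.

\begin{lemma}\label{lem:embed}
Let $r\ge k\ge2$, let $F$ be an $S(k,r)$-pair, and let $n\ge|F|$. Then $F$ is a subgraph of an $n$-vertex locally bipartite graph $G$ with
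\[
\delta(G)\ge\frac n2-\frac{kn}{2r}-2|F|.
\]
\end{lemma}

\begin{proof}
Add to $F$ a complete bipartite graph on $n-|F|$ new vertices, with classes $W$ and $U$ as equal in size as possible. Label the vertices of each class by elements of $\mathbb{Z}_{2r+k-2}$, using the labels as evenly as possible. Recall that each vertex of $F$ is an $r$-subset of $\mathbb{Z}_{2r+k-2}$. Join $x\in P$ to a vertex of $W$ with label $i$ whenever $i\in x$ or $i+1\in x$. Join $Q$ to $U$ by the same rule.

Since $x$ has no two consecutive elements, it is joined to $2r$ labels and misses $k-2$. So every vertex of $G$ has degree at least
\[
\frac{n-|F|-1}2-(k-2)\Bigl(\frac n{2r}+1\Bigr).
\]
This gives the stated bound, as $k\le|F|$.

By symmetry, it suffices to check local bipartiteness at the vertices of $W$ and $P$. The neighbourhood of a vertex of $W$ with label $i$ is the union of the independent sets
\[
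U\cup\{x\in P:i\in x\}\qquad\text{and}\qquad\{x\in P:i+1\in x\}.
\]
Now let $x\in P$. Its neighbours in $P$ are independent because $S(k,r)$ is triangle-free. Its other neighbours lie in $W\cup Q$. They are independent because $W$ and $\Gamma(x)\cap Q$ are, and there are no edges between $W$ and $Q$.
\end{proof}

The second lemma doubles the chromatic number at the cost of a bounded factor in size. Its first step is the idea behind Zykov's construction~\cite{Zykov}.

\begin{lemma}\label{lem:double}
For every $k$ there is $h(k)$ such that, for every $k$-chromatic graph $S$, there is an $S$-pair $F$ with $|F|\le h(k)|S|$ and $\chi(F)\ge2k$.
\end{lemma}

\begin{proof}
Fix a partition of $S$ into $k$ independent sets. A \emph{block} is a disjoint union of $k$ copies of $S$. A \emph{selector} of a block is a union of $k$ of the fixed independent sets, one from each copy. A block has $T=k^k$ selectors, which we number $1,\dots,T$. All of them are independent.

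In any proper colouring of a block, some selector receives at least $k$ colours. Indeed, each copy of $S$ receives at least $k$ colours, so we can pick one vertex from each copy in turn without repeating a colour.

Let $P$ consist of blocks $P_t$ for $t\in\{1,\dots,T\}$. Let $Q$ consist of blocks $Q_\varphi$, one for each function $\varphi\colon\{1,\dots,T\}\to\{1,\dots,T\}$. For every $t$ and $\varphi$, join selector number $\varphi(t)$ of $P_t$ completely to selector number $t$ of $Q_\varphi$. The neighbours of a vertex in any one block of the opposite part lie within a selector. So the resulting graph $F$ is an $S$-pair, and $|F|=k(T+T^T)|S|$.

Take a proper colouring of $F$. For each $t$, let $\varphi(t)$ be the number of a selector of $P_t$ that receives at least $k$ colours. Then let $t$ be the number of a selector of $Q_\varphi$ that receives at least $k$ colours. This selector is completely joined to selector $\varphi(t)$ of $P_t$, so at least $2k$ colours are used.
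\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
For the first part, let $k=\lceil1/\alpha\rceil\ge2$ and $r=\lceil kn^\alpha\rceil$. Lemma~\ref{lem:double} gives an $S(k,r)$-pair $F$ with $\chi(F)\ge2k\ge2/\alpha$. Since $\alpha(k-1)<1$,
\[
|F|=O_\alpha\bigl(n^{\alpha(k-2)}\bigr)=o(n^{1-\alpha}).
\]
Also $kn/(2r)\le n^{1-\alpha}/2$. For large $n$, Lemma~\ref{lem:embed} gives the required graph.

For the second part, let $\lambda=\log n/\log(1/\eps)$ and $k=\lfloor\lambda/6\rfloor$. If $k\le2$, then $\lambda<18$ and a balanced complete bipartite graph will do. So suppose $k\ge3$, in which case $k\ge\lambda/9$. Let $r=\lceil k/\eps\rceil$ and take $F=S(k,r)$, with $Q$ empty. As $\eps\le1/4$,
\[
|F|\le2\binom{r+k}k\le2\bigl(\mathrm{e}(1/\eps+2)\bigr)^k\le\eps^{-3k}\le\sqrt n.
\]
Moreover $\sqrt n\ge\eps^{-9}$, so $2|F|\le2\sqrt n\le\eps n/2$. Since $kn/(2r)\le\eps n/2$ as well, Lemma~\ref{lem:embed} gives a locally bipartite graph $G$ with $\delta(G)\ge(1/2-\eps)n$ and $\chi(G)\ge k$.
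\end{proof}

\end{document}
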